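\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,enumitem}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\tPs}{\widetilde{\mathcal{P}}}
\newcommand{\bPs}{\overline{\mathcal{P}}}
\newcommand{\tPP}{\widetilde{\mathbb{P}}}
\newcommand{\bPP}{\overline{\mathbb{P}}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\bL}{\overline{\Lambda}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\Wr}{\mathscr{W}^{\mathrm{rel}}}
\newcommand{\Ent}{\mathscr{S}}
\newcommand{\Mom}{\mathscr{M}}
\newcommand{\En}{\mathscr{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Ba}{\mathcal{B}}
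\newcommand{\T}{\mathrm{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ints}{\int^{\sharp}}

\title[Sharp thresholds for equilibrium large deviations]{Sharp thresholds for the equilibrium large deviations of translation invariant mean-field systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the empirical measure of a mean-field Gibbs measure without external potential. Reygner proved large deviation principles for it under assumptions of subhomogeneity and polynomial growth on the energy. We remove the first assumption and make the second optimal: superlogarithmic growth is needed modulo translations, and growth faster than $|x|^p$ in the centered Wasserstein space of order $p$. For linear growth, where the expected principle for the centered empirical measure was known to fail, we obtain the correct one. Its rate function contains an extra term, the cost of moving the centre of mass with a vanishing fraction of the particles. For nonnegative, lower semicontinuous and locally integrable pair potentials, the principle modulo translations holds whenever the Gibbs measure exists, and we give a necessary and sufficient condition for each Wasserstein topology.
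\end{abstract}

\maketitle

\section{Introduction}

Diffusions which interact only through a translation invariant mean-field energy have no equilibrium, because their centre of mass is a Brownian motion. Their relative positions may nevertheless be reversible with respect to a Gibbs measure. The standard examples are McKean-Vlasov systems without external potential~\cite{Mal03} and rank-based diffusions~\cite{JM08,PP08}. This article deals with the large deviations of the empirical measure under this Gibbs measure.

For confined systems, the rate function is the free energy. This goes back to L\'eonard~\cite{Leo87}, and has been extended to very general interactions by Dupuis, Laschos and Ramanan~\cite{DLR20}, Berman~\cite{Ber18}, Garc\'ia-Zelada~\cite{GZ19} and Liu and Wu~\cite{LW20}. These works do not apply when the Gibbs weight is translation invariant. That case was treated by Reygner~\cite{Rey18}, whose results are, to our knowledge, still the most general ones. He assumes that the energy is subhomogeneous and dominates a centered moment of order $\ell\ge1$. He obtains a large deviation principle in the space of orbits under translations and, if $\ell>1$, in the centered Wasserstein spaces of order $p<\ell$. For $\ell=1$, which includes the rank-based models, he shows that the expected principle for the centered empirical measure fails, and no substitute is given.

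Our first result, Theorem~\ref{theo:growth}, dispenses with subhomogeneity and identifies the exact growth needed for each of these two principles. Our second result, Theorem~\ref{theo:linear}, concerns the critical case $\ell=1$. There, $o(n)$ remote particles can displace all the others from the centre of mass at an energy cost of order $n$. Adding this cost to the free energy gives the correct rate function, which is explicit for rank-based models and for regular pair potentials. Linear costs of this kind are familiar for independent variables with exponential tails, see Lynch and Sethuraman~\cite{LS87} and Nam~\cite{Nam20}.

For pair potentials we go further and remove all growth assumptions. By Theorem~\ref{theo:MV}, the principle in the orbit space holds as soon as the Gibbs measure exists. The principle in the Wasserstein space of order $p$ then holds if and only if $W(x)/|x|^p$ tends to infinity locally in measure. This is the counterpart, for self-confined systems, of the criterion of Wang, Wang and Wu~\cite{WWW10} for Sanov's Theorem. It is natural to hope that the case of linear growth is free of extra hypotheses as well. We show that it is not: for some potential between $|x|$ and $3|x|$, the centered empirical measure satisfies no large deviation principle at all. As in~\cite{Rey18}, energies are assumed lower semicontinuous and bounded from below, so that singular attractions are not covered.

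\subsection*{Outline of the article}
The results are stated in Section~\ref{s:main}. Section~\ref{s:local} reduces them to local estimates and exponential tightness. General energy functionals are treated in Section~\ref{s:proof}, and the two classes of models in Section~\ref{s:appl}. The counterexample is constructed in Appendix~\ref{s:app}.

\section{Notations and main results}\label{s:main}

\subsection{Spaces of probability measures}
Let $\Ps$ be the set of probability measures on $\R^d$, with the weak topology, and let $\Ps_p$ be the Wasserstein space of order $p\ge1$. A subset of $\Ps_p$ is relatively compact if and only if $|x|^p$ is uniformly integrable on it. We write $\tau_y\mu$ for the translate of $\mu$ by $y$, $m(\mu)$ for its mean, $\T\mu:=\tau_{-m(\mu)}\mu$ and $\tPs_p:=\T(\Ps_p)$.

The orbit space $\bPs$ of the translations carries the quotient topology, which is metrisable~\cite[Appendix~A]{Rey18}. The orbit map $\rho:\Ps\to\bPs$ is continuous and open. A translation invariant functional $\F$ induces a functional $\overline{\F}$ on $\bPs$.

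We denote by $\Ba(x,r)$ the open balls of $\R^d$ and by $|A|$ the Lebesgue measure of $A$. All large deviation principles (LDP) have speed $n$. Rate functions are lower semicontinuous, and good if their level sets are compact.

\subsection{Energy functional and Gibbs measure}
Fix $\sigma^2>0$, set $\beta:=2/\sigma^2$, and let $\W:\Ps\to[0,+\infty]$. For $x\in(\R^d)^n$, let $\pi_n(x):=\frac1n\sum_i\delta_{x_i}$ and $H_n(x):=n\beta\W[\pi_n(x)]$. Define
\[
 \tZ_n:=\int_{M_{d,n}}e^{-H_n(x)}\dd x,\qquad M_{d,n}:=\{x_1+\dots+x_n=0\}.
\]
When $0<\tZ_n<\infty$, the Gibbs measure is the probability measure with density $e^{-H_n}/\tZ_n$ on $M_{d,n}$. The law of $\pi_n$ under it is denoted by $\tPP_n$, and $\bPP_n:=\tPP_n\circ\rho^{-1}$.

We let $\Ent[\mu]:=\int q\log q$ if $\mu$ has a density $q$ such that $(q\log q)^-$ is integrable, and $\Ent[\mu]:=+\infty$ otherwise. For every $V\ge0$,
\begin{equation}\label{eq:neg}
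 (q\log q)^-\le qV+e^{-V},
\end{equation}
so the integrability condition is automatic on $\Ps_1$. The free energy and its infimum are
\[
 \F:=\Ent+\beta\W,\qquad \F_\star:=\inf\F.
\]
Our standing assumptions are the following.
\begin{itemize}[leftmargin=4em]
\item[(TI)] $\W$ is translation invariant.
\item[(LSC)] $\W$ is lower semicontinuous on $\Ps$.
\item[(ND)] $\F$ is not identically $+\infty$.
\item[(CC$'$)] If $\F[\mu]<\infty$ and $Y_1,Y_2,\dots$ are independent with law $\mu$, then for all $\epsilon>0$, $\liminf_n\mathbf P(\W[\pi_n(Y)]\le\W[\mu]+\epsilon)>0$.
\end{itemize}
Growth is measured by a continuous nondecreasing function $\phi$ on $[0,\infty)$ with $\phi(0)=0$.
\begin{itemize}[leftmargin=4em]
\item[(GC$_\phi$)] $\W-C_0\ge\Mom_\phi$ for some $C_0\in\R$, where $\Mom_\phi[\mu]:=\iint\phi(|x-y|)\dd\mu(x)\dd\mu(y)$.
\end{itemize}
In~\cite{Rey18}, $\W$ satisfies (TI) and (LSC), and four more conditions. It is finite on compactly supported measures, which implies (ND). It satisfies $\mathbf E\W[\pi_n(Y)]\to\W[\mu]$, which implies (CC$'$) by Markov's inequality. It is at least $\kappa\int|x|^\ell\dd\T\mu$, which implies (GC$_\phi$) with $\phi(r)=\kappa2^{-\ell}r^\ell$. Last, it is subhomogeneous under dilations, which we never assume.

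\subsection{Free energy and large deviations}
The next theorem thus contains the two main results of~\cite{Rey18}, Theorems~2.14 and~2.16 there.

\begin{theo}[Optimal growth conditions]\label{theo:growth}
Let $\W$ satisfy the standing assumptions and \textup{(GC$_\phi$)}.
\begin{enumerate}
\item If $\phi(r)/\log r\to\infty$, then $\frac1n\log\tZ_n\to-\F_\star\in\R$, and $\bPP_n$ satisfies an LDP on $\bPs$ with good rate function $\overline{\F}-\F_\star$.
\item If $p\ge1$ and $\phi(r)/r^p\to\infty$, then $\tPP_n$ satisfies an LDP on $\tPs_p$ with good rate function $\F-\F_\star$.
\end{enumerate}
Both conditions are optimal: whenever $\phi$ violates one of them, the corresponding conclusion fails for some $\W$ satisfying the standing assumptions and \textup{(GC$_\phi$)}.
\end{theo}

For linear growth, we introduce the \emph{relaxed energy}
\[
 \Wr[\mu]:=\inf\Big\{\liminf_j\W[\nu_j]:\ \nu_j\in\tPs_1,\ \nu_j\to\mu\text{ in }\Ps\Big\}.
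\]
It is lower semicontinuous. By (LSC), $\Wr\ge\W$, with equality on $\tPs_1$.

\begin{theo}[LDP for linear growth]\label{theo:linear}
Let $\W$ satisfy the standing assumptions and \textup{(GC$_\phi$)} with $\phi(r)=\kappa r$, $\kappa>0$. Assume that $\W$ is finite and uniformly continuous on the bounded subsets of the metric space $\Ps_1$. Then $\tPP_n$ satisfies an LDP on $\Ps$ with good rate function
\[
 \Ent+\beta\Wr-\F_\star.
\]
\end{theo}

The candidate ruled out in~\cite[Example~2.15]{Rey18} is equal to $\F-\F_\star$ on $\tPs_1$ and to $+\infty$ elsewhere. The proof shows that the true rate function is its lower semicontinuous envelope.

\subsection{Large deviations for the MV-model}
Here
\[
 \W[\mu]=\frac12\iint W(x-y)\dd\mu(x)\dd\mu(y),
\]
where $W:\R^d\to[0,+\infty]$ is even, lower semicontinuous and locally integrable. We set $W(0)=0$, which only discards the self-interactions and allows for singular repulsions. For $v\ne0$ and $z\in\R^d$, define
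\[
 g(v):=\liminf_{t\to\infty,\,u\to v}\frac{W(tu)}{t},\qquad
 \gamma(z):=\sup\{\lambda\cdot z:\ \lambda\cdot u\le g(u)\text{ for all }u\ne0\}.
\]
We call $W$ \emph{asymptotically regular} if, for all $v\neq0$ and $R>0$,
\begin{equation}\label{eq:AR}
 \liminf_{t\to\infty,\,u\to v}\ \frac1t\sup_{|y|\le R}W(tu+y)=g(v).
\end{equation}
This holds if $W$ is uniformly continuous outside a ball, since the supremum then differs from $W(tu)$ by $O(1)$. It also holds if $W$ is finite and convex, since then $W(tv+y)\le W(y)+tg(v)$.

\begin{theo}[LDP for the MV-model]\label{theo:MV}
Assume only that $\tZ_k<\infty$ for some $k\ge2$.
\begin{enumerate}
\item The conclusion of Theorem~\ref{theo:growth}\textup{(i)} holds.
\item For $p\ge1$, $\tPP_n$ satisfies an LDP on $\tPs_p$ if and only if
\begin{equation}\label{eq:Wp}
 \forall\lambda>0,\qquad\lim_{|x|\to\infty}\big|\{y\in\Ba(x,1):W(y)\le\lambda|y|^p\}\big|=0.
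\end{equation}
The rate function is then $\F-\F_\star$, and it is good.
\item If $W$ is asymptotically regular and $\liminf_{|x|\to\infty}W(x)/|x|>0$, then $\tPP_n$ satisfies an LDP on $\Ps$ with good rate function $\F[\mu]-\F_\star+\beta\gamma(m(\mu))$, understood as $+\infty$ outside $\Ps_1$.
\end{enumerate}
\end{theo}

For radial potentials, the three thresholds are explicit.

\begin{cor}[Radial potentials]\label{cor:radial}
Let $W(x)=w(|x|)$, with $w$ nondecreasing on some interval $[r_0,\infty)$, and let $a:=\liminf_{r\to\infty}w(r)/r$. Then $\tZ_n<\infty$ if and only if
\begin{equation}\label{eq:exist}
 \int_1^\infty\big(r^de^{-w(r)/\sigma^2}\big)^{n-1}\frac{\dd r}{r}<\infty.
\end{equation}
If this holds for some $n\ge2$, then:
\begin{enumerate}
\item $\bPP_n$ satisfies an LDP on $\bPs$ with good rate function $\overline\F-\F_\star$;
\item $\tPP_n$ satisfies an LDP on $\Ps$ with a good rate function if and only if $a>0$, and this function is $\F[\mu]-\F_\star+\beta a|m(\mu)|$, with $\infty\cdot0=0$;
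\item $\tPP_n$ satisfies an LDP on $\tPs_p$ if and only if $w(r)/r^p\to\infty$.
\end{enumerate}
\end{cor}

For instance, if $w(r)=\sigma^2(d\log r+b\log\log r)$ for large $r$, then (i) holds for every $b>0$, while there is no Gibbs measure for $b\le0$. The same coefficient of $\log r$ is critical for the existence of minimisers of $\F$~\cite[Section~6]{CDP19}.

The regularity assumptions cannot be removed from Theorems~\ref{theo:linear} and~\ref{theo:MV}(iii).

\begin{prop}[Counterexample]\label{prop:counter}
For $d=1$, there is a continuous even potential with $|x|\le W(x)\le3|x|$ for which $\tPP_n$ satisfies no LDP on $\Ps$.
\end{prop}

\subsection{Large deviations for the RB-model}
Here $d=1$ and $\W[\mu]=\int B(F_\mu(x))\dd x$, where $F_\mu$ is the distribution function of $\mu$. The flux $B$ is $C^1$ on $[0,1]$, positive on $(0,1)$, and $B(0)=B(1)=0$. The LDP on $\bPs$ is proved in~\cite{Rey18} under Lax' condition $B'(0)>0>B'(1)$.

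\begin{cor}[LDP for the RB-model]\label{cor:RB}
\leavevmode
\begin{enumerate}
\item Under Lax' condition, $\tPP_n$ satisfies an LDP on $\Ps$ with good rate function
\[
 \F[\mu]-\F_\star+\beta\big(B'(0)\,m(\mu)^++|B'(1)|\,m(\mu)^-\big),
\]
understood as $+\infty$ outside $\Ps_1$.
\item The conclusion of Theorem~\ref{theo:growth}\textup{(i)} holds as soon as $\log B_*$ is integrable on $(0,1/2)$, where $B_*(u):=\min_{[u,1-u]}B$.
\end{enumerate}
\end{cor}

\subsection{Sketch of the proofs}
Instead of adding a small external potential as in~\cite{Rey18}, we estimate the infinite measure $e^{-H_n}\dd x$ locally. Lower bounds come from the classical change of measure, as in~\cite{LW20}. For upper bounds, the point is to control the few particles which are far from the others. Under (GC$_\phi$), an arbitrarily small fraction of the energy confines them.

For pair potentials no such margin is available, and we compare the $n$-particle system with the $k$-particle one. This is in the spirit of Messer and Spohn~\cite{MS82} and Berman~\cite{Ber18}. The comparison relies on Finner's inequality~\cite{Fin92} and on Hoeffding's averaging over disjoint blocks~\cite{Hoe63}. Because of translation invariance, all our blocks share one particle.

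\section{Local estimates for the unnormalised measures}\label{s:local}

\subsection{A criterion for large deviations}
Let $\Gamma_n$ be Borel measures, not necessarily finite, on a metric space $E$, and let $J:E\to(-\infty,+\infty]$. With $O$ ranging over the open neighbourhoods of $e$, consider the following properties.
\begin{itemize}[leftmargin=3em]
\item[(L)] For all $e\in E$ and all $O$, $\liminf_n\frac1n\log\Gamma_n(O)\ge-J(e)$.
\item[(U)] For all $e\in E$, $\inf_O\limsup_n\frac1n\log\Gamma_n(O)\le-J(e)$.
\item[(T)] For all $L$, there is a compact set $\K$ with $\limsup_n\frac1n\log\Gamma_n(\K^c)\le-L$.
\end{itemize}
Note that (L) holds at $e$ if it holds at points $e_j\to e$ with $\limsup_jJ(e_j)\le J(e)$. The following lemma is standard~\cite[Sections~1.2 and~4.1]{DZ10}.

\begin{lem}\label{lem:crit}
If $J\not\equiv+\infty$ and \textup{(L)}, \textup{(U)}, \textup{(T)} hold, then $\frac1n\log\Gamma_n(E)\to-\inf J\in\R$, and $\Gamma_n/\Gamma_n(E)$ satisfies an LDP with good rate function $J-\inf J$.
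\end{lem}
\begin{proof}
By (L) and (U), $J$ is lower semicontinuous. By (L) and (T), its level sets are compact. A finite covering turns (U) into the upper bound for compact sets, and (T) extends it to closed sets. Applying both bounds to $E$ gives the normalisation.
\end{proof}

\subsection{Integration modulo translations}
For a translation invariant function $f\ge0$ on $(\R^d)^n$, set
\[
 \ints f:=\int f(0,x_2,\dots,x_n)\dd x_2\cdots\dd x_n=n^{d/2}\int_{M_{d,n}}f.
\]
Any other coordinate may be pinned instead of $x_1$. We define
\[
 \Lambda_n(A):=\int\one_{\{\pi_n\in A\}}e^{-H_n}\dd x,\qquad
 \tL_n(A):=\ints\one_{\{\T\pi_n\in A\}}e^{-H_n},\qquad \bL_n:=\tL_n\circ\rho^{-1}.
\]
Then $\tPP_n=\tL_n/z_n$ and $\bPP_n=\bL_n/z_n$, with $z_n:=n^{d/2}\tZ_n$. By Fubini's Theorem,
\begin{equation}\label{eq:fub}
 \Lambda_n(A)=\ints|\{y:\tau_y\pi_n\in A\}|\,e^{-H_n}.
\end{equation}

\begin{lem}[Lower bounds]\label{lem:L}
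Under \textup{(TI)} and \textup{(CC$'$)}, property \textup{(L)} holds for $(\bL_n,\overline\F)$ on $\bPs$ and for $(\tL_n,\F)$ on $\tPs_p$. The bound at $\mu$ only uses \textup{(CC$'$)} at $\mu$.
\end{lem}
\begin{proof}
Let $\F[\mu]<\infty$ and let $q$ be the density of $\mu$. Let $O$ be a neighbourhood of $\mu$ in $\Ps$, or in $\Ps_p$ if $\mu\in\Ps_p$. By the law of large numbers and (CC$'$), the event
\[
 \pi_n(Y)\in O,\qquad\frac1n\sum_i\log q(Y_i)\le\Ent[\mu]+\epsilon,\qquad\W[\pi_n(Y)]\le\W[\mu]+\epsilon
\]
has a probability bounded away from $0$ for large $n$. Since
\[
 \Lambda_n(O)\ge\mathbf E\big[\one_{\{\pi_n(Y)\in O\}}e^{-H_n(Y)-\sum_i\log q(Y_i)}\big],
\]
we get $\liminf\frac1n\log\Lambda_n(O)\ge-\F[\mu]$.

Given a neighbourhood $O'$ of $\rho(\mu)$, choose $R$ with $\mu(\Ba(0,R))>1/2$ and take $O=\rho^{-1}(O')\cap\{\nu:\nu(\Ba(0,R))>1/2\}$. If $\tau_y\nu$ and $\tau_{y'}\nu$ are in $O$, then $|y-y'|<2R$. Hence $\Lambda_n(O)\le|\Ba(0,2R)|\bL_n(O')$ by~\eqref{eq:fub}.

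Given a neighbourhood $O'$ of $\mu$ in $\tPs_p$, take $O=\{\nu\in\Ps_p:\T\nu\in O',|m(\nu)|<1\}$. Then $\Lambda_n(O)=|\Ba(0,1)|\tL_n(O')$.
\end{proof}

\begin{lem}[Transfer of upper bounds]\label{lem:U}
If \textup{(U)} holds for $(\Lambda_n,\F)$ on $\Ps$, then it holds for $(\bL_n,\overline\F)$ on $\bPs$ and for $(\tL_n,\F)$ on $\tPs_p$.
\end{lem}
\begin{proof}
Let $O_r$ be the open ball of radius $r$ around $\mu$ for the Prohorov metric. The distance between $\nu$ and $\tau_y\nu$ is at most $|y|$, so~\eqref{eq:fub} gives $|\Ba(0,r)|\bL_n(\rho(O_r))\le\Lambda_n(O_{2r})$. As $\rho$ is open, the first claim follows. The second follows from the continuity of $\rho$ on $\tPs_p$.
\end{proof}

\subsection{Comparison of partition functions}
For an even measurable function $\psi:\R^d\to(-\infty,+\infty]$, let $H^\psi_n(x):=\frac1n\sum_{i<j}\psi(x_i-x_j)$ and $z_n(\psi):=\ints e^{-H^\psi_n}$.

\begin{lem}\label{lem:finner}
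For $2\le k\le n$, $z_n(\psi)^{1/(n-1)}\le z_k(\psi)^{1/(k-1)}$. In particular, $z_n(\psi)\le(\int e^{-\psi/2})^{n-1}$.
\end{lem}
\begin{proof}
Finner's inequality~\cite{Fin92} states that $\int\prod_Sf_S(x_S)^{1/N}\dd x\le\prod_S(\int f_S)^{1/N}$ if $f_S\ge0$ and every coordinate belongs to exactly $N$ of the sets $S$. Take $N=\binom{n-2}{k-2}$. With $S$ ranging over the $k$-subsets of $\{1,\dots,n\}$,
\[
 H_n^\psi(x)=\frac1n\sum_{i=1}^n\frac1N\sum_{S\ni i}H^\psi_k(x_S).
\]
H\"older's inequality and symmetry give $z_n(\psi)\le\ints\prod_{S\ni1}e^{-H_k^\psi(x_S)/N}$. Once $x_1$ is pinned, every other coordinate appears in $N$ factors, and there are $N\frac{n-1}{k-1}$ factors. Finner's inequality concludes the proof.
\end{proof}

\section{Proof of Theorems~\ref{theo:growth} and~\ref{theo:linear}}\label{s:proof}

Adding a constant to $\W$, we may assume that $\W\ge\Mom_\phi$. Let $\K_L:=\{\mu:\int\phi(|x|)\dd\mu\le L\}$. By Fubini's Theorem,
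\begin{equation}\label{eq:KL}
 \Mom_\phi[\mu]\le L\quad\Longrightarrow\quad\text{some translate of $\mu$ belongs to $\K_L$.}
\end{equation}
The set $\K_L$ is compact in $\Ps$ if $\phi\to\infty$, compact in $\Ps_p$ if $\phi(r)/r^p\to\infty$, and bounded in $\Ps_1$ if $\phi(r)=\kappa r$.

\subsection{Proof of Theorem~\ref{theo:growth}}
Assume that $\phi(r)/\log r\to\infty$. In view of Lemmas~\ref{lem:crit}--\ref{lem:U}, we have to check (T), and (U) for $\Lambda_n$.

\emph{Exponential tightness.} Since $H_n/2\ge\frac\beta n\sum_{i<j}\phi(|x_i-x_j|)$, Lemma~\ref{lem:finner} yields
\begin{equation}\label{eq:tail}
 \tL_n(\W>L)\le e^{-n\beta L/2}\Big(\int e^{-\beta\phi(|x|)/2}\dd x\Big)^{n-1},
\end{equation}
and the integral is finite. By~\eqref{eq:KL}, (T) holds with the compact sets $\rho(\K_L)$ in case (i), and $\T(\K_L)$ in case (ii).

\emph{Upper bound.} Fix $\mu\in\Ps$, $\theta\in(0,1)$, $b<\W[\mu]$, and $R$ with $\mu(\Ba(0,R))>1/2$. Let $V(x):=\frac{\theta\beta}2\phi((|x|-R)^+)$, so that $\int e^{-V}<\infty$. If $O$ is a small enough neighbourhood of $\mu$, every $\nu\in O$ satisfies $\W[\nu]>b$ and $\nu(\Ba(0,R))>1/2$. The latter implies $\theta\beta\W[\nu]\ge\int V\dd\nu$. Therefore
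\[
 \Lambda_n(O)\le e^{-n(1-\theta)\beta b}\int\one_{\{\pi_n\in O\}}\prod_ie^{-V(x_i)}\dd x.
\]
If $\W[\mu]=\infty$, let $b\to\infty$. Otherwise $\int V\dd\mu<\infty$. By~\eqref{eq:neg}, the relative entropy of $\mu$ with respect to $e^{-V}/\int e^{-V}$ is then $\Ent[\mu]+\int V\dd\mu+\log\int e^{-V}$. Sanov's Theorem gives
\[
 \inf_O\limsup_n\frac1n\log\Lambda_n(O)\le-(1-\theta)\beta b-\Ent[\mu].
\]
Letting $b\uparrow\W[\mu]$ and $\theta\downarrow0$ proves (U), hence (i) and (ii). In (ii), note that $\F=+\infty$ outside $\Ps_p$.

\emph{Optimality.} Suppose that $\phi(r_j)\le C\log r_j$ along a sequence $3\le r_j\to\infty$. Let $M:=\phi(2)+2C$ and $\W:=\max(M,\Mom_\phi)$. The standing assumptions hold for $\Mom_\phi$ (see the beginning of Section~\ref{s:appl}), hence for $\W$.

Let $\mu$ and $u_j$ be uniform on $\Ba(0,1)$ and $\Ba(0,r_j/2)$. Set $\epsilon_j:=1/\log r_j$ and $\mu_j:=(1-\epsilon_j)\mu+\epsilon_ju_j$. Then $\mu_j\to\mu$ and $\W[\mu_j]=\W[\mu]=M$, while by convexity
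\[
 \Ent[\mu_j]\le(1-\epsilon_j)\Ent[\mu]+\epsilon_j\Ent[u_j]\to\Ent[\mu]-d.
\]
Thus $\overline\F$ is not lower semicontinuous, and the conclusion of (i) fails.

If $\phi(r)/r^p\not\to\infty$, take $\W=\Mom_\phi$. Either there is no Gibbs measure, or the conclusion of (ii) fails by Corollary~\ref{cor:radial}(iii), whose proof does not use the present statement. \qed

\subsection{Proof of Theorem~\ref{theo:linear}}
Let $J:=\Ent+\beta\Wr$. We isolate the only step where regularity is needed.

\begin{prop}\label{prop:R}
Let $\W$ satisfy the standing assumptions and \textup{(GC$_\phi$)} with $\phi(r)=\kappa r$. Assume that every $\mu$ with $J[\mu]<\infty$ is the weak limit of measures $\nu_j\in\tPs_1$ with $\limsup_j\F[\nu_j]\le J[\mu]$. Then $\tPP_n$ satisfies an LDP on $\Ps$ with good rate function $J-\F_\star$.
\end{prop}
\begin{proof}
We apply Lemma~\ref{lem:crit} to $(\tL_n,J)$ on $\Ps$. The set $\T(\K_L)$ is bounded in $\Ps_1$, hence relatively compact in $\Ps$, so (T) follows from~\eqref{eq:tail}. Property (L) holds on $\tPs_1$ by Lemma~\ref{lem:L}, and the assumption extends it to $\Ps$.

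For (U), fix $\mu$, $b<\Wr[\mu]$ and $\theta\in(0,1)$. If the neighbourhood $O$ of $\mu$ is small enough, then $\W>b$ on $O\cap\tPs_1$. Therefore
\[
 \tL_n(O)\le e^{-n(1-\theta)\beta b}\,\bL_n^\theta(\rho(O)),
\]
where $\bL_n^\theta$ is associated with the energy $\theta\W$. By the upper bound already proved for this energy,
\[
 \inf_O\limsup_n\frac1n\log\tL_n(O)\le-(1-\theta)\beta b-\Ent[\mu].
\]
Let $\theta\downarrow0$ and $b\uparrow\Wr[\mu]$. Finally $\inf J=\F_\star$, since $J\ge\F$ with equality on $\tPs_1$, and $\F=+\infty$ outside $\Ps_1$.
\end{proof}

Assume now that $\W$ is uniformly continuous on bounded subsets of $\Ps_1$. Let $J[\mu]<\infty$ and let $q$ be the density of $\mu$. Choose $\nu_j\in\tPs_1$ converging weakly to $\mu$, with $\W[\nu_j]\to\Wr[\mu]$. By~\eqref{eq:KL}, this sequence is bounded in $\Ps_1$.

By Skorohod's Theorem there are random variables $X_j\to X$ with laws $\nu_j$ and $\mu$. Take $\delta_j\to0$ such that $A_j:=\{|X_j-X|>\delta_j\}$ has probability at most $\delta_j$. Let $U$ be an independent uniform variable on $[0,1]^d$, and let $\nu_j'$ be the law of
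\[
 X_j':=X\one_{A_j^c}+(X_j+U)\one_{A_j}.
\]
Since $\mathbf E|X_j'-X_j|\to0$, we have $\W[\nu_j']\to\Wr[\mu]$ and $m(\nu_j')\to0$.

Moreover, $\nu_j'$ has a density $q_j\le q+\delta_j$, and $\|q_j-q\|_1\le2\delta_j$. For $\delta_j\le1/2$, $(q_j\log q_j)^+$ is dominated by the integrable function $(2q\log 2q)^+$. Along a subsequence for which $q_j\to q$ almost everywhere, we use dominated convergence for the positive parts and Fatou's Lemma for the negative parts. This gives $\limsup\Ent[\nu_j']\le\Ent[\mu]$. The measures $\T\nu_j'$ thus satisfy the assumption of Proposition~\ref{prop:R}. \qed

\section{Application to McKean-Vlasov and rank-based models}\label{s:appl}

For the MV-model, (TI) is obvious, (LSC) follows from Fatou's Lemma, and (ND) from local integrability. Assumption (CC$'$) follows from $\mathbf E\W[\pi_n(Y)]=\frac{n-1}n\W[\mu]$ and Markov's inequality. We have $H_n=\frac\beta n\sum_{i<j}W(x_i-x_j)$, which is finite almost everywhere. Throughout the proof of Theorem~\ref{theo:MV}, $k$ is fixed with $z_k<\infty$, and $\theta:=1/(2k)$.

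\subsection{Integrating out the remote particles}
Let $K$ be an open ball, $0<\epsilon\le1/(8k)$ and $\delta:=2k\epsilon$. The functional
\[
 \En[\mu]:=\theta\W[\mu]+\frac{1-\theta-\delta}2\iint_{K\times K}W(x-y)\dd\mu(x)\dd\mu(y)
\]
is lower semicontinuous, and $\En\ge\theta\W$. For $I\subset\{1,\dots,n\}$, let $D_I$ be the set of configurations such that $x_i\in K$ exactly when $i\in I$.

\begin{lem}\label{lem:out}
Let $n\ge2/\epsilon$ and $r:=n-|I|\le\epsilon n$. Let $f$ be a bounded measurable function on $K$ with $\int_Ke^f\le1$, which may depend measurably on $(x_j)_{j\notin I}$. Then $t:=(1+r(k-2))/|I|$ is at most $\delta$, and
\[
 \int_{D_I}\exp\Big(-H_n+n\beta\En[\pi_n]+(1-t)\sum_{i\in I}f(x_i)\Big)\dd x\le|K|\,z_k^{\,r}.
\]
\end{lem}
\begin{proof}
Let $N:=|I|\ge(1-\epsilon)n$. The assumptions on $\epsilon$ and $n$ give
\[
 t\le\delta,\qquad\frac{k-1}{kN}\le\frac{1-\theta}n,\qquad\frac{r(k-1)(k-2)}{kN(N-1)}\le\frac\delta n.
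\]
Choose uniformly at random an index $o\in I$ and pairwise disjoint sets $S_j\subset I\setminus\{o\}$ of size $k-2$, one for each $j\notin I$. Let $I'$ be the set of the $(1-t)N$ remaining elements of $I$, and let
\[
 G:=\sum_{j\notin I}H_k(x_j,x_o,x_{S_j}).
\]
Let $\Sigma_0$ be the sum of $W(x_i-x_j)$ over the pairs contained in $I$, and $\Sigma_1$ the sum over the pairs with exactly one index in $I$. Each $\{o\}\cup S_j$ is a uniform $(k-1)$-subset of $I$. Hence, almost everywhere on $D_I$,
\[
 \mathbf EG=\frac{\beta(k-1)}{kN}\Sigma_1+\frac{\beta r(k-1)(k-2)}{kN(N-1)}\Sigma_0
 \le\frac\beta n\big((1-\theta)\Sigma_1+\delta\Sigma_0\big)\le H_n-n\beta\En[\pi_n].
\]
Also $\mathbf E\sum_{i\in I'}f(x_i)=(1-t)\sum_{i\in I}f(x_i)$. By Jensen's inequality, the integrand is at most $\mathbf E\exp(-G+\sum_{i\in I'}f(x_i))$.

For each outcome of the random choice, we first integrate the $x_i$, $i\in I'$, over $K$, which gives at most $1$. We then integrate each block $(x_j,x_{S_j})$ over the whole space, which gives $z_k$ whatever the value of $x_o$. We finally integrate $x_o$ over $K$.
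\end{proof}

\subsection{Proof of Theorem~\ref{theo:MV}(i)}
\emph{Exponential tightness.} The function $e^{-H_k}$ is integrable modulo translations. Hence $z_k(\beta W-\phi(|\cdot|))<\infty$ for some $\phi$ which tends to infinity slowly enough. By Lemma~\ref{lem:finner}, $\tL_n(\Mom_\phi>L)\le C^ne^{-nL/2}$ for $n\ge k$. With~\eqref{eq:KL}, this gives (T) on $\bPs$.

\emph{Upper bound.} Fix $\mu$ and $\epsilon\le1/(8k)$. Take a ball $K$ with $\mu(K)>1-\epsilon$ and $\mu(\partial K)=0$, and a continuous function $f$ on $\overline K$ with $\int_Ke^f\le1$. Let $b<\En[\mu]$ and $c<\int_Kf\dd\mu$. Every $\nu$ in a small neighbourhood $O$ of $\mu$ satisfies $\nu(K)>1-\epsilon$, $\En[\nu]>b$ and $\int_Kf\dd\nu>c$. Summing Lemma~\ref{lem:out} over $I$, we obtain
\begin{equation}\label{eq:MVU}
 \limsup_n\frac1n\log\Lambda_n(O)\le-\beta b-(c-\delta|c|)+\eta(\epsilon),
\end{equation}
where $\eta(\epsilon):=-\epsilon\log\epsilon-(1-\epsilon)\log(1-\epsilon)+\epsilon\log^+z_k$ does not depend on $K$.

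If $\W[\mu]=\infty$, then $b$ is arbitrarily large and (U) holds at $\mu$. By the Donsker-Varadhan formula, the supremum of the admissible values of $c$ is $+\infty$ if $\mu$ is not absolutely continuous on $K$. Taking $K$ large, this settles the case where $\mu$ has no density.

Suppose then that $\W[\mu]<\infty$ and that $\mu$ has a density $q$. The supremum is now $\int_Kq\log(q/\mu(K))\ge\int_Kq\log q$. For $y\in(\R^d)^{k-1}$, let $V_y:=H_k(\cdot,y)$. We have $\int e^{-V_y}<\infty$ for Lebesgue-almost every $y$, and $\int V_y\dd\mu<\infty$ for $\mu^{\otimes(k-1)}$-almost every $y$. Some $y$ has both properties, so $(q\log q)^-$ is integrable by~\eqref{eq:neg}.

As $K\uparrow\R^d$, we thus have $\int_Kq\log q\to\Ent[\mu]$ and $\En[\mu]\to(1-\delta)\W[\mu]$. Letting then $\epsilon\downarrow0$ in~\eqref{eq:MVU} proves (U). We conclude by Lemmas~\ref{lem:crit}--\ref{lem:U}. \qed

\subsection{Proof of Theorem~\ref{theo:MV}(ii)}
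Properties (L) and (U) hold on $\tPs_p$ by Lemmas~\ref{lem:L} and~\ref{lem:U}, and $\frac1n\log z_n\to-\F_\star$.

\emph{Sufficiency.} Assume~\eqref{eq:Wp}; we prove (T). Fix $L$ and $\epsilon:=1/(8k)$, and let $n\ge16k$. By the previous tightness estimate, there is $R_0$ such that, outside a set of $\bL_n$-measure at most $e^{-nL}$, every orbit contains a measure giving mass at least $1-\epsilon$ to $\Ba(0,R_0)$. Let $K:=\Ba(0,R_0+1)$ and $\mathcal A:=\{\nu:\nu(K)\ge1-\epsilon\}$. By~\eqref{eq:fub}, for every compact set $\K\subset\Ps_p$,
\begin{equation}\label{eq:red}
 \tL_n(\T(\K)^c)\le e^{-nL}+|\Ba(0,1)|^{-1}\Lambda_n(\mathcal A\setminus\K).
\end{equation}
Below, $C$ only depends on $K$, $k$ and $z_k$. Lemma~\ref{lem:out} with $f=-\log|K|$ gives $\Lambda_n(\mathcal A\cap\{\W>M\})\le C^ne^{-n\beta\theta M}$. We fix $M>0$ such that this is at most $e^{-nL}$.

Let $l\ge1$ be an integer and $R>R_0+1$. Define
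\[
 A_x:=\{y\in K:W(x-y)\le4lM|x|^p\},\qquad\alpha(R):=\frac1R+\sup_{|x|>R}|A_x|.
\]
By~\eqref{eq:Wp}, $\alpha(R)\to0$ as $R\to\infty$, and we take $R$ so large that $\alpha(R)\le1$. Consider
\[
 \mathcal A_{l,R}:=\Big\{\nu\in\mathcal A:\ \W[\nu]\le M,\ \int_{|x|>R}|x|^p\dd\nu>\frac1l\Big\}.
\]
If $\pi_n\in\mathcal A_{l,R}$, then some $j$ satisfies $|x_j|>R$ and $\pi_n(A_{x_j})\ge1/2$. Otherwise we would have $\pi_n(K\setminus A_{x_j})\ge1/4$ whenever $|x_j|>R$, and thus
\[
 \W[\pi_n]\ge\frac1n\sum_{|x_j|>R}lM|x_j|^p>M.
\]
For given $I$ and $j\notin I$, apply Lemma~\ref{lem:out} with
\[
 f(y):=-\log(|K|+1)+\one_{\{|x_j|>R,\ y\in A_{x_j}\}}\log(1/\alpha(R)).
\]
Summing over $I$ and $j$, and using $1-t\ge1/2$, we get $\Lambda_n(\mathcal A_{l,R})\le C^n\alpha(R)^{n/4}$. Choose $R=R_l$ such that this is at most $e^{-n(L+l)}$. The set
\[
 \K:=\Big\{\nu:\int_{|x|>R_l}|x|^p\dd\nu\le\frac1l\text{ for all }l\ge1\Big\}
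\]
is compact in $\Ps_p$, and $\Lambda_n(\mathcal A\setminus\K)\le2e^{-nL}$. By~\eqref{eq:red}, (T) holds.

\emph{Necessity.} If~\eqref{eq:Wp} fails, there are $\lambda,\alpha>0$ and $|\xi_j|\to\infty$ such that the sets $A_j:=\{y\in\Ba(\xi_j,1):W(y)\le\lambda|y|^p\}$ have measure at least $\alpha$. Let $n_j:=\lceil|\xi_j|^p\rceil$ and
\[
 \Cl_j:=\{\T\pi_{n_j}(0,x_2,\dots,x_{n_j}):|x_i-\xi_j|\le1\text{ for }i\ge2\}.
\]
Each $\Cl_j$ is compact. For large $j$, every element of $\Cl_j$ has an atom at distance at least $|\xi_j|/2$ from the origin, which contributes at least $1/2$ to its $p$-th moment. A compact subset of $\tPs_p$ therefore meets only finitely many $\Cl_j$, so $\Cl:=\bigcup_j\Cl_j$ is closed.

For $n=n_j$, the average of $H_n(0,\cdot)$ over $A_j^{n-1}$ is at most
\[
 \beta\lambda(|\xi_j|+1)^p+\frac{\beta n}{2\alpha}\int_{\Ba(0,2)}W=O(n).
\]
By Jensen's inequality, $\limsup\frac1n\log\tPP_n(\Cl)>-\infty$. On the other hand, $\Cl$ consists of atomic measures. By (U), the rate function of any LDP would be infinite on $\Cl$, which contradicts the upper bound. \qed

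\subsection{Proof of Theorem~\ref{theo:MV}(iii)}
We start with a one-dimensional lemma, which also serves for the RB-model.

\begin{lem}\label{lem:defect}
Let $B$ be a flux satisfying Lax' condition, and let $B'(1)<s<B'(0)$. Then $\mu\mapsto\int B(F_\mu)\dd x+s\,m(\mu)$ is lower semicontinuous on $\Ps_1(\R)$ for the weak topology.
\end{lem}
\begin{proof}
The functional is the integral of $B(F_\mu(x))+s(\one_{\{x>0\}}-F_\mu(x))$. Along a weakly convergent sequence, this integrand is bounded and converges almost everywhere. By tightness and the choice of $s$, it is nonnegative outside a fixed compact interval. Fatou's Lemma applies.
\end{proof}

Under the assumptions of (iii), (GC$_\phi$) holds with a linear $\phi$, and $g$ is even and positive.

\emph{Lower bound on $\Wr$.} Let $\lambda$ satisfy $\lambda\cdot u\le g(u)$ for all $u\neq0$, and let $s\in(0,1)$. The function $W(x)-s|\lambda\cdot x|$ is bounded from below. Indeed, otherwise some unit vector $u$ would satisfy $g(u)\le s|\lambda\cdot u|$, which is incompatible with $g(u)>0$ and $|\lambda\cdot u|\le g(u)$. The energy associated with this function is thus weakly lower semicontinuous.

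On the real line, $\frac12\iint|x-y|\dd\mu\dd\mu=\int F_\mu(1-F_\mu)\dd x$. We apply Lemma~\ref{lem:defect}, with $B(u)=u(1-u)$, to image measures under $x\mapsto s\lambda\cdot x$. Adding the two functionals, we find that $\W+s^2\lambda\cdot m$ is weakly lower semicontinuous on $\Ps_1$. Letting $s\uparrow1$ and optimising over $\lambda$,
\begin{equation}\label{eq:relow}
 \Wr[\mu]\ge\W[\mu]+\gamma(m(\mu)),\qquad\mu\in\Ps_1.
\end{equation}

\emph{Moving the mean.} Let $\nu$ have finite free energy and a support of finite diameter $R$, and let $g(v)<\infty$. Take $t_j\to\infty$ and $u_j\to v$ realising the limit inferior in~\eqref{eq:AR}, and set
\[
 \nu_j:=(1-t_j^{-1})\nu+t_j^{-1}\tau_{t_ju_j}\nu.
\]
These measures are compactly supported. We have $\Ent[\nu_j]\le\Ent[\nu]$ by convexity, and $\W[\nu_j]\le\W[\nu]+t_j^{-1}\sup_{|y|\le R}W(t_ju_j+y)$. Hence
\begin{equation}\label{eq:move}
 \nu_j\to\nu,\qquad m(\nu_j)\to m(\nu)+v,\qquad\limsup_j\F[\nu_j]\le\F[\nu]+\beta g(v).
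\end{equation}

\emph{Conclusion.} Let $\mu\in\Ps_1$ satisfy $\F[\mu]+\beta\gamma(m(\mu))<\infty$, and let $\epsilon>0$. The even function $\gamma$ is the closure of the sublinear function $z\mapsto\inf\{\sum_ig(v_i):\sum_iv_i=z\}$, where sums are finite and possibly empty~\cite[Corollary~13.2.1]{Roc70}. So there are $v_1,\dots,v_r$ with
\[
 \Big|m(\mu)+\sum_iv_i\Big|<\epsilon,\qquad\sum_ig(v_i)\le\gamma(m(\mu))+\epsilon.
\]
Conditioning $\mu$ on a large ball changes $\mu$, its mean and its free energy arbitrarily little. We then apply~\eqref{eq:move} with $v_1,\dots,v_r$ in turn, and center the resulting measure. As $\epsilon\downarrow0$, this produces centered measures $\nu_j\to\mu$ with
\[
 \limsup_j\F[\nu_j]\le\F[\mu]+\beta\gamma(m(\mu)).
\]
By~\eqref{eq:relow}, Proposition~\ref{prop:R} applies. In particular $J=\Ent+\beta\Wr$ is lower semicontinuous, so the last display gives $J\le\F+\beta\gamma\circ m$. The converse inequality follows from~\eqref{eq:relow}. \qed

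\subsection{Proof of Corollary~\ref{cor:radial}}
Let $\chi(r):=r^de^{-w(r)/\sigma^2}$, and let $\Delta(x)$ be the diameter of a configuration. On the nonempty open cone $\{\min_{i<j}|x_i-x_j|>\Delta/n\}$, we have $H_n\le(n-1)w(\Delta)/\sigma^2$ as soon as $\Delta\ge nr_0$. In polar coordinates, this gives $z_n\ge c\int_{nr_0}^\infty\chi^{n-1}\dd r/r$ with $c>0$. Thus~\eqref{eq:exist} is necessary.

Conversely, let $\omega(x):=\prod_{i<j}|x_i-x_j|^{-2d/n}$, so that $e^{-H_n}=\omega\prod_{i<j}\chi(|x_i-x_j|)^{2/n}$. With $x_1=0$, the measure $\omega\dd x_2\cdots\dd x_n$ is invariant under dilations. Its image under any almost everywhere positive function which is homogeneous of degree one is therefore $C_n\dd r/r$, where $C_n$ is the integral of $\omega$ over the unit sphere. By H\"older's inequality and symmetry,
\[
 z_n\le\ints\chi(|x_1-x_2|)^{n-1}\omega=C_n\int_0^\infty\chi(r)^{n-1}\frac{\dd r}r.
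\]
The last integral converges at $0$, since $w\ge0$.

It remains to see that $C_n=\ints\omega\one_{\{1\le\Delta\le e\}}$ is finite. If $\Delta\ge1$, the particles split into two nonempty groups at distance at least $1/n$. The factors of $\omega$ joining the two groups are bounded, and the relative position of the groups ranges over a bounded set. The factors within a group of size $l<n$ are integrable modulo translations, by Lemma~\ref{lem:finner} with $e^{-\psi(x)/2}=|x|^{-dl/n}\one_{\{|x|\le e\}}$. Hence~\eqref{eq:exist} is sufficient, and (i) follows from Theorem~\ref{theo:MV}(i).

By monotonicity, \eqref{eq:Wp} is equivalent to $w(r)/r^p\to\infty$, whence (iii). Next, $g(v)=a|v|$, and~\eqref{eq:AR} holds: if $r_j\to\infty$ and $w(r_j)/r_j\to a$, take $u=v$ and $t=(r_j-R)/|v|$. This gives (ii) when $a>0$.

If $a=0$, then~\eqref{eq:move} still holds, with $g=0$. Let $\nu$ be uniform on a ball. Every translate of $\nu$ is a weak limit of centered measures with free energy at most $\F[\nu]+o(1)$. By Lemma~\ref{lem:L}, the rate function of an LDP on $\Ps$ would be bounded on the orbit of $\nu$. This orbit is not relatively compact, so the rate function could not be good. \qed

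\subsection{Proof of Corollary~\ref{cor:RB}}
Assumptions (TI), (LSC) and (ND) hold, the second by Fatou's Lemma. The Wasserstein distance of order $1$ is the $L^1$ distance between distribution functions, so $\W$ is Lipschitz continuous on $\Ps_1$. In particular, (CC$'$) holds at every $\mu\in\Ps_1$.

(i) Lax' condition gives $B(u)\ge2\kappa u(1-u)$ for some $\kappa>0$, hence (GC$_\phi$) with $\phi(r)=\kappa r$. Theorem~\ref{theo:linear} applies, and we have to show that, on $\Ps_1$,
\[
 \Wr=\W+B'(0)m^++|B'(1)|m^-.
\]
Lemma~\ref{lem:defect} gives the inequality $\ge$. For the converse, let $\mu$ be compactly supported, with mean $m>0$, say. The centered measures $(1-\epsilon)\mu+\epsilon\delta_{-(1-\epsilon)m/\epsilon}$ converge weakly to $\mu$. Their energy is $\W[\mu]+mB(\epsilon)/\epsilon+o(1)$, which tends to $\W[\mu]+B'(0)m$. The general case follows by approximation in $\Ps_1$, since $\Wr$ is lower semicontinuous.

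(ii) Let $Q$ be the quantile function of $\mu$, so that $Q(1-u)-Q(u)\le\W[\mu]/B_*(u)$ for $u<1/2$. For independent uniform variables $U,U'$ on $(0,1)$, the variable $S:=\min(U,1-U,U',1-U')$ has a density at most $4$. With $h:=\log(1+1/B_*)$,
\[
 \log(1+|Q(U)-Q(U')|)\le\log(1+\W[\mu])+h(S).
\]
Since $h$ is integrable, de la Vall\'ee Poussin's Theorem provides a continuous nondecreasing function $\Phi$ with $\Phi(s)/s\to\infty$ and $\int\Phi(h)<\infty$. We may assume that $0\le\Phi(s)\le s^2$. Then $\phi(r):=\Phi(\frac12\log(1+r))$ is superlogarithmic, and
\[
 \Mom_\phi\le\log^2(1+\W)+4\int\Phi(h)\le\W+C.
\]

In the proof of Theorem~\ref{theo:growth}(i), (CC$'$) is only used to obtain (L), which we know on $\rho(\Ps_1)$. Let $\F[\mu]<\infty$. Define $\mu_\epsilon$ by keeping the density of $\mu$ on $[Q(\epsilon),Q(1-\epsilon)]$, and putting density $1$ on the two adjacent intervals of length $\epsilon$. Then $\mu_\epsilon\in\Ps_1$, $\mu_\epsilon\to\mu$, $\Ent[\mu_\epsilon]\to\Ent[\mu]$ and $\W[\mu_\epsilon]\le\W[\mu]+2\epsilon\max B$. Thus (L) holds at $\rho(\mu)$ as well. \qed

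\appendix
\section{Proof of Proposition~\ref{prop:counter}}\label{s:app}

We let $W$ oscillate rapidly at a sparse sequence of distances. For suitable $n$, a single remote particle exploits these oscillations, while for other values of $n$ they average out.

Let $M\ge1$, to be chosen. Below, $C$ denotes constants which only depend on $\beta$. Fix a smooth function $\zeta:\R\to[0,1]$, equal to $1$ on $[0,1]$ and supported in $[-1,2]$. We construct by induction integers $n_j\ge20$ and frequencies $\lambda_j$, with $L_j:=n_jM$ satisfying $L_{j+1}\ge L_j+3$, and set
\[
 h_j(x):=|x|\,\zeta(|x|-L_j)\cos(\lambda_jx^2),\qquad W^j(x):=2|x|+\sum_{i\le j}h_i(x),\qquad W:=\lim_jW^j.
\]
All these potentials lie between $|x|$ and $3|x|$. Consider the closed sets
\[
 \Cl:=\{\mu:\mu([M-1,M+1])\ge\tfrac{19}{20}\},\qquad\Cl':=\{\mu:\mu([M-2,M+2])\ge\tfrac9{10}\}.
\]
The set $\Cl$ lies in the interior of $\Cl'$, and $\frac1n\log z_n$ converges by Theorem~\ref{theo:growth}. An LDP for $\tPP_n$ would therefore imply
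\begin{equation}\label{eq:contra}
 \limsup_n\frac1n\log\tL_n(\Cl)\le\liminf_n\frac1n\log\tL_n(\Cl').
\end{equation}

\emph{Step 1: choice of $\lambda_j$.} Suppose that $L_j$ is given, with $n_1=20$. Let $q$ be a probability density and $N>1$. Splitting $q$ according to whether $q\le N$, and using Plancherel's identity for the bounded part,
\[
 \Big|\iint h_j(x-y)q(x)q(y)\dd x\dd y\Big|\le N\|\widehat h_j\|_\infty+\frac{2(L_j+2)}{\log N}\int(q\log q)^+.
\]
By van der Corput's Lemma, $\|\widehat h_j\|_\infty\to0$ as $\lambda_j\to\infty$. Choosing $N$ and then $\lambda_j$ large, we ensure that, for all $q$,
\begin{equation}\label{eq:osc}
 \frac\beta2\Big|\iint h_j(x-y)q(x)q(y)\dd x\dd y\Big|\le2^{-j}\Big(1+\int(q\log q)^+\Big).
\end{equation}
We also ensure that $A_j:=\{x\in[L_j,L_j+1]:\cos(\lambda_jx^2)\le-1/2\}$ has measure at least $1/4$, which is possible since this measure tends to $1/3$.

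\emph{Step 2: choice of $L_{j+1}$.} We use a superscript $j$ for the objects associated with $W^j$. This potential is Lipschitz continuous, with $\gamma(z)=2|z|$. By Theorem~\ref{theo:MV},
\[
 \limsup_n\frac1n\log\tL^j_n(\Cl')\le-\inf_{\mu\in\Cl'\cap\Ps_1}\big\{\F^j[\mu]+2\beta|m(\mu)|\big\}.
\]
Let $\mu\in\Cl'$ have finite free energy and density $q$, and let $D:=\iint|x-y|\dd\mu\dd\mu$. We use~\eqref{eq:osc}, and then~\eqref{eq:neg} with $V(x)=\beta|x-y|/36$, averaged over $y$ under $\mu$. This gives
\[
 \F^j[\mu]\ge\beta D-1-\int(q\log q)^-\ge\tfrac{35}{36}\beta D-C.
\]
For $x\in[M-2,M+2]$, the integral of $|x-y|\dd\mu(y)$ over the complement of this interval is at least $|m(\mu)-M|-6$. Hence $D\ge\frac95(|m(\mu)-M|-6)$, and
\[
 \F^j[\mu]+2\beta|m(\mu)|\ge\tfrac74\beta\big(|m(\mu)-M|+|m(\mu)|\big)-C\ge\tfrac74\beta M-C.
\]
We may thus fix $n=n_j'\ge j$ such that $\tL^j_n(\Cl')\le e^{-n(7\beta M/4-C)}$. For this $n$, we then choose $L_{j+1}$ so large that
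\[
 \ints\one_{\{\Delta\ge L_{j+1}-1\}}\exp\Big(-\frac\beta n\sum_{i<l}|x_i-x_l|\Big)\le e^{-2n\beta M},
\]
where $\Delta$ is the diameter. Since $W=W^j$ on $\{|x|\le L_{j+1}-1\}$ and $W\ge|x|$, it follows that
\[
 \liminf_n\frac1n\log\tL_n(\Cl')\le-\tfrac74\beta M+C.
\]

\emph{Step 3: a single remote particle.} Let $n=n_j$, $x_1=0$ and $x_2,\dots,x_n\in A_j$. After centering, $x_2,\dots,x_n$ lie in $[M-1,M+1]$, so $\T\pi_n\in\Cl$. For $i,l\ge2$ we have $W(x_i)\le\frac32(nM+1)$ and $W(x_i-x_l)\le3$. Thus $H_n\le n(\frac32\beta M+C)$. Since $|A_j|\ge1/4$,
\[
 \limsup_n\frac1n\log\tL_n(\Cl)\ge-\tfrac32\beta M-C.
\]
If $M$ was chosen large enough, Steps~2 and~3 contradict~\eqref{eq:contra}. \qed

\begin{thebibliography}{99}
\bibitem{Ber18} R.~J. Berman. On large deviations for Gibbs measures, mean energy and Gamma-convergence. \emph{Constr. Approx.} 48, 2018.
\bibitem{CDP19} J.~A. Carrillo, M.~G. Delgadino and F.~S. Patacchini. Existence of ground states for aggregation-diffusion equations. \emph{Anal. Appl.} 17, 2019.
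\bibitem{DZ10} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}. Springer, 2010.
\bibitem{DLR20} P.~Dupuis, V.~Laschos and K.~Ramanan. Large deviations for configurations generated by Gibbs distributions with energy functionals consisting of singular interaction and weakly confining potentials. \emph{Electron. J. Probab.} 25, 2020.
\bibitem{Fin92} H.~Finner. A generalization of H\"older's inequality and some probability inequalities. \emph{Ann. Probab.} 20, 1992.
\bibitem{GZ19} D.~Garc\'ia-Zelada. A large deviation principle for empirical measures on Polish spaces: application to singular Gibbs measures. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 55, 2019.
\bibitem{Hoe63} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58, 1963.
\bibitem{JM08} B.~Jourdain and F.~Malrieu. Propagation of chaos and Poincar\'e inequalities for a system of particles interacting through their CDF. \emph{Ann. Appl. Probab.} 18, 2008.
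\bibitem{Leo87} C.~L\'eonard. Large deviations and law of large numbers for a mean field type interacting particle systems. \emph{Stochastic Process. Appl.} 25, 1987.
\bibitem{LW20} W.~Liu and L.~Wu. Large deviations for empirical measures of mean-field Gibbs measures. \emph{Stochastic Process. Appl.} 130, 2020.
\bibitem{LS87} J.~Lynch and J.~Sethuraman. Large deviations for processes with independent increments. \emph{Ann. Probab.} 15, 1987.
\bibitem{Mal03} F.~Malrieu. Convergence to equilibrium for granular media equations and their Euler schemes. \emph{Ann. Appl. Probab.} 13, 2003.
\bibitem{MS82} J.~Messer and H.~Spohn. Statistical mechanics of the isothermal Lane-Emden equation. \emph{J. Stat. Phys.} 29, 1982.
\bibitem{Nam20} K.~Nam. Large deviations and localization of the microcanonical ensembles given by multiple constraints. \emph{Ann. Probab.} 48, 2020.
\bibitem{PP08} S.~Pal and J.~Pitman. One-dimensional Brownian particle systems with rank-dependent drifts. \emph{Ann. Appl. Probab.} 18, 2008.
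\bibitem{Rey18} J.~Reygner. Equilibrium large deviations for mean-field systems with translation invariance. \emph{Ann. Appl. Probab.} 28, 2018. arXiv:1706.08780.
\bibitem{Roc70} R.~T. Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.
\bibitem{WWW10} R.~Wang, X.~Wang and L.~Wu. Sanov's theorem in the Wasserstein distance: a necessary and sufficient condition. \emph{Statist. Probab. Lett.} 80, 2010.
\end{thebibliography}

\end{document}
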